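\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,tikz}
\usepackage[font=small]{caption}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\area}{{\rm area}}
\newcommand{\eps}{\varepsilon}

\title{The Reach of Anchored Squares: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite nonempty set $S$ in the unit square $U=[0,1]^2$, the \emph{reach} $R(S)$ is the union of the axis-aligned squares in $U$ that have a corner in $S$ and no point of $S$ in their interior. Akitaya, Jones, Stalfa, and T\'oth proved the tight bound $\area(R(S))\geq\frac12$ by classifying the components of $U\setminus R(S)$.

We give a short proof that needs no such classification. Inside each quarter of an $L_\infty$ Voronoi region, one reflection and one translation move the uncovered points into the reach. The proof also shows that equality holds only when $S$ consists of the midpoint of a side of $U$.
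\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix a set $S=\{s_1,\ldots,s_n\}$ of $n\geq 1$ points, called \emph{anchors}, in $U=[0,1]^2$. All squares in this paper are closed and axis-aligned. A square, not necessarily contained in $U$, is \emph{empty} if its interior is disjoint from $S$, and it is \emph{anchored} at $s\in S$ if $s$ is one of its corners. The \emph{reach} $R(S)$ consists of the points covered by empty anchored squares that lie in $U$. All sufficiently small anchored squares are empty, so $R(S)$ contains a neighborhood in $U$ of every anchor.

\subparagraph{Summary of Results.}
We give a new, self-contained proof of the theorem of Akitaya et al.~\cite[Theorem~1]{AJST18}: the area of $R(S)$ is always at least $\frac12$, and this constant cannot be improved (Section~\ref{sec:lowerbound}). No general position assumption is needed. As a by-product, we determine all sets that attain the bound (Section~\ref{sec:extremal}). Two remaining questions are listed in Section~\ref{sec:open}.

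\subparagraph{Motivation and Related Previous Work.}
Anchored packings go back to a question of Freedman. If $S$ contains the origin, can half of $U$ be covered by interior-disjoint empty rectangles whose lower-left corners are in $S$? Dumitrescu and T\'oth~\cite{DT15} showed that an area of $0.091$ can be covered, and Damerius et al.~\cite{DKKS21} raised this to $0.39$. Balas, Dumitrescu, and T\'oth~\cite{BDT16} studied packings of squares anchored at any of their corners. They introduced the reach, which contains every such packing, and conjectured that its area is at least $\frac12$.

The conjecture was proved in~\cite{AJST18}, and we are not aware of another proof. (That paper also has an algorithm for the reach and an NP-hardness result, which are independent of the area bound and not treated here.) The argument takes ten lemmas. It shows that the reach is simply connected, perturbs $S$ into general position, and sorts the components of $U\setminus R(S)$ into five types. It then charges them to pentagons and heptagons in $R(S)$, and uses a case analysis to verify that these polygons do not overlap.

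We keep three ideas from~\cite{AJST18}: the two-square estimate in their Lemma~1, the use of an empty square centered at a given point in their Lemma~3, and the charging of uncovered area in a diagonal direction. The new step is to confine each charge to a region of the $L_\infty$ Voronoi diagram of $S$ (see~\cite{LW80} for these diagrams). Charges made in different regions are then automatically disjoint, and the shape of the uncovered set plays no role. A different partition of $U$ among the anchors, into staircase tiles, was used for Freedman's problem in~\cite{DT15}.

\section{The Minimum Area of the Reach}
\label{sec:lowerbound}

The goal of this section is the bound $\area(R(S))\geq\frac12$ (Theorem~\ref{thm:area}). The examples that show its tightness are known~\cite{AJST18,BDT16}. For $S=\{(\frac12,0)\}$, the reach is the lower half of $U$. For any $n$ and $\eps>0$, place $n$ anchors on the bottom side of $U$ within distance $\eps$ of its midpoint. Every anchored square in $U$ then lies in $[0,1]\times[0,\frac12+\eps]$, so the reach has area at most $\frac12+\eps$.

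\subparagraph{Outline.}
Section~\ref{ssec:cells} divides $U$ into cells, four for each anchor. Section~\ref{ssec:charging} shows that either two squares in $R(S)$ already have total area at least $\frac12$, or $R(S)$ covers at least half of every cell.

\subsection{Cells and their Properties}
\label{ssec:cells}

The \emph{owner} of a point $p\in\mathbb{R}^2$ is the anchor nearest to $p$ in the $L_\infty$ norm, with ties broken in favor of the smallest index. The lines of slope $\pm1$ through an anchor $s$ divide the plane into four closed wedges. For each such wedge $W$, let
\[
V=\{p\in W\setminus\{s\}: s \text{ is the owner of } p\},
\]
and call $C=V\cap U$ a \emph{cell}. The $4n$ cells are polygonal sets, possibly empty. They cover $U\setminus S$ and overlap only along finitely many lines.

When we consider one cell, we translate and rotate the plane so that
\[
s=(0,0),\qquad W=\{(x,y):|y|\leq x\},\qquad U=[w-1,w]\times[-h,1-h].
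\]
Thus $w$ and $h$ are the distances from $s$ to the right and bottom sides of $U$; see Fig.~\ref{fig:charge}(a). A point $p=(x,y)\in W\setminus\{s\}$ is at $L_\infty$ distance $x>0$ from $s$, and it lies in the following square anchored at $s$:
\[
Q(p)=\begin{cases}
[0,x]\times[0,x] & \text{if } y\geq0,\\
[0,x]\times[-x,0] & \text{if } y<0.
\end{cases}
\]

\begin{lemma}\label{lem:empty}
For every $p\in V$, the square $Q(p)$ is empty.
\end{lemma}
\begin{proof}
No anchor is closer to $p=(x,y)$ than $s$, so the square $[0,2x]\times[y-x,y+x]$ centered at $p$ is empty. It contains $Q(p)$ because $|y|\leq x$.
\end{proof}

If the square centered at $p$ extends below $U$, then $s$ owns many other points as well, since there are no anchors below $U$.

\begin{lemma}\label{lem:owner}
Let $p=(x,y)\in V$ with $y-x<-h$. Then $V$ contains every point $p'=(x',y')\in W\setminus\{s\}$ such that $x'\leq x$ and $x'+y'\leq x+y$.
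\end{lemma}
\begin{proof}
Let $t=(u,v)$ be an anchor with $\|t-p'\|_\infty\leq x'$. Since $t\in U$, we have
\[
0\leq u\leq 2x'\leq 2x
\qquad\text{and}\qquad
y-x<-h\leq v\leq y'+x'\leq y+x,
\]
hence $\|t-p\|_\infty\leq x$. In the same way, $\|t-p'\|_\infty<x'$ implies $\|t-p\|_\infty<x$. Therefore an anchor preferred to $s$ at $p'$, by distance or by index, would also be preferred to $s$ at $p$. As $s$ owns $p$, it owns $p'$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,font=\small]
\begin{scope}
  \fill[black!7] (0,-2.5) rectangle (3.8,1.3);
  \fill[black!20] (0,-0.5) rectangle (1.8,1.3);
  \draw (0,-2.5) rectangle (3.8,1.3);
  \draw (0,-0.5) rectangle (1.8,1.3);
  \draw[dashed] (1.7,1.7)--(0,0)--(1.7,-1.7);
  \draw[very thick] (-0.8,-1)--(4.2,-1) node[below] {$\partial U$};
  \draw[<->] (-0.5,-1)--(-0.5,0) node[midway,left] {$h$};
  \fill (0,0) circle (1.5pt) node[above left] {$s$};
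  \fill (1.9,-0.6) circle (1.1pt) node[right] {$p$};
  \fill (0.9,0.4) circle (1.1pt) node[right] {$p'$};
  \node at (1.9,-2.85) {(a)};
\end{scope}
\begin{scope}[xshift=6cm]
  \filldraw[fill=orange!55] (1,0)--(1,-1)--(2,0)--cycle;
  \filldraw[fill=orange!18] (1,0)--(1,-1)--(0,0)--cycle;
  \filldraw[fill=blue!32] (1,-1)--(4,-1)--(3,0)--(2,0)--cycle;
  \filldraw[fill=blue!10] (0,0)--(3,0)--(2,1)--(1,1)--cycle;
  \draw[dashed] (1.7,1.7)--(0,0)--(1.7,-1.7);
  \draw[very thick] (-0.5,-1)--(4.3,-1) node[below] {$\partial U$};
  \fill (0,0) circle (1.5pt) node[above left] {$s$};
  \node[below left] at (1.05,-1) {$(h,-h)$};
  \node at (1.3,-0.28) {$A_1$};
  \node at (0.7,-0.28) {$A_1'$};
  \node at (2.5,-0.55) {$A_2$};
  \node at (1.5,0.45) {$A_2'$};
  \node at (1.9,-2.85) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The dashed rays bound the wedge $W$. (a) The squares centered at $p$ and $p'$ in Lemma~\ref{lem:owner}. (b) The map $\varphi$ in Lemma~\ref{lem:charge} reflects the uncovered points of $A_1$ into $A_1'$ and translates those of $A_2$ into $A_2'$.}
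\label{fig:charge}
\end{figure}

\subsection{Charging Scheme}
\label{ssec:charging}

With each cell we associate two interior-disjoint squares,
\[
Q^-=[0,h]\times[-h,0]\qquad\text{and}\qquad Q^+=[0,1-h]\times[0,1-h].
\]
(One of them may degenerate to the point $s$, which lies in $R(S)$.) We say that $S$ is \emph{spanning} if $Q^-\cup Q^+\subseteq R(S)$ for some cell. In that case
\begin{equation}\label{eq:spanning}
\area(R(S))\geq h^2+(1-h)^2\geq\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:charge}
If $S$ is not spanning, then $\area(C\setminus R(S))\leq\area(C\cap R(S))$ for every cell $C$.
\end{lemma}
\begin{proof}
Reflection in the $x$-axis exchanges the roles of $Q^-$ and $Q^+$, so we may assume that $Q^+\not\subseteq R(S)$. We first show that
\begin{equation}\label{eq:covered}
\text{a point $p=(x,y)\in V$ with $x\leq w$ lies in $R(S)$ if $y\geq0$ or $x\leq h$.}
\end{equation}
By Lemma~\ref{lem:empty}, it is enough to check that $Q(p)\subseteq U$. This is clear if $y<0$ and $x\leq h$, and also if $y\geq 0$ and $x\leq 1-h$. The remaining case, $y\geq0$ and $1-h<x\leq w$, cannot occur: it gives $Q^+\subseteq Q(p)\cap U$, so $Q^+$ would be an empty anchored square in $U$, contrary to $Q^+\not\subseteq R(S)$.

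By~\eqref{eq:covered}, every point $p=(x,y)\in C\setminus R(S)$ satisfies
\begin{equation}\label{eq:uncovered}
-h\leq y<0\qquad\text{and}\qquad h<x\leq w.
\end{equation}
In particular, $y-x<-h$. We charge $p$ to the point
\[
\varphi(p)=(x',y')=\begin{cases}
(2h-x,\ y) & \text{if } x-y<2h,\\
(x-h,\ y+h) & \text{if } x-y\geq 2h;
\end{cases}
\]
see Fig.~\ref{fig:charge}(b). Using~\eqref{eq:uncovered}, we find that
\[
0<-y'<x'<h\ \text{ in the first case,}\qquad
0\leq y'\leq x'\text{ and }x'>0\ \text{ in the second.}
\]
In both cases $\varphi(p)\in W\setminus\{s\}$, $x'\leq x\leq w$, and $x'+y'\leq x+y$. Lemma~\ref{lem:owner} gives $\varphi(p)\in V$, and then~\eqref{eq:covered} gives $\varphi(p)\in R(S)$. Since $R(S)\subseteq U$, we have $\varphi(p)\in C\cap R(S)$.

The first branch of $\varphi$ is a reflection whose image has $y'<0$, and the second is a translation whose image has $y'\geq0$. Hence $\varphi$ is an area-preserving injection of $C\setminus R(S)$ into $C\cap R(S)$.
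\end{proof}

\begin{theorem}[Akitaya et al.~\cite{AJST18}]\label{thm:area}
Every finite nonempty set $S\subset U$ satisfies $\area(R(S))\geq\frac12$, and the constant $\frac12$ cannot be improved.
\end{theorem}
\begin{proof}
If $S$ is spanning, apply~\eqref{eq:spanning}. Otherwise, summing Lemma~\ref{lem:charge} over all cells gives $1-\area(R(S))\leq\area(R(S))$. Equality holds for $S=\{(\frac12,0)\}$.
\end{proof}

\section{Extremal Point Sets}
\label{sec:extremal}

A remark in~\cite[Section~2]{AJST18} leaves open whether a reach that touches all four sides of $U$ can have area exactly $\frac12$. The proof above shows that it cannot.

\begin{theorem}\label{thm:extremal}
If $\area(R(S))=\frac12$, then $S$ consists of a single point, the midpoint of a side of $U$.
\end{theorem}
\begin{proof}
Suppose first that $S$ is not spanning. Take any anchor $s$, and choose its cell $C$ so that $w$ is the smallest positive distance from $s$ to a side of $U$. This cell has positive area, because $s$ owns all points close to it. By~\eqref{eq:uncovered}, a point of $C\setminus R(S)$ would give $0<h<w$, contrary to the choice of $w$. So the inequality of Lemma~\ref{lem:charge} is strict for $C$, and summation gives $\area(R(S))>\frac12$.

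Thus $S$ is spanning, and~\eqref{eq:spanning} forces $h=\frac12$. Moreover $R(S)=Q^-\cup Q^+$, since any square reaching outside this rectangle would add area. As $R(S)$ contains a neighborhood of $s$ in $U$, the anchor $s$ lies on the left side of $U$. In the original coordinates, up to a symmetry of $U$, we therefore have $R(S)=[0,\frac12]\times[0,1]$.

Let $(u,v)$ be any rightmost anchor. To its right, it anchors an empty square in $U$ of side length $\min(1-u,\max(v,1-v))$. This square lies in $R(S)$, so $u+\max(v,1-v)\leq\frac12$, that is, $(u,v)=(0,\frac12)$. Since $u=0$, every anchor is rightmost, and $S=\{(0,\frac12)\}$.
\end{proof}

\section{Open Problems}
\label{sec:open}

We have seen that, unless two squares at one anchor account for half of $U$, the bound $\frac12$ holds in every cell separately. Two questions arising from~\cite{AJST18} are not answered here. First, what is the infimum of $\area(R(S))$ when the reach touches all four sides of $U$? An example in~\cite{AJST18} has area $\frac47$, and Theorem~\ref{thm:extremal} shows only that $\frac12$ is never attained. Second, how small can the reach of anchored cubes in $[0,1]^d$ be for $d\geq3$? The single anchor $(\frac12,0,\ldots,0)$ gives volume $2^{1-d}$. Cells and Lemma~\ref{lem:empty} extend to every dimension, but the map $\varphi$ is specific to the plane.

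\end{document}
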